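\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\NN}{\mathsf N}
\newcommand{\BB}{\mathsf B}
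\newcommand{\YY}{\mathsf Y}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{\bf Irreducible Representations of Belavin--Drinfeld\\ Quantum Groups at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Belavin--Drinfeld Poisson structures on a complex semisimple group were quantized by Etingof, Schedler, and Schiffmann. For every Belavin--Drinfeld triple we classify the irreducible representations of the resulting function algebra at a root of unity, over every symplectic leaf. They correspond to quantum twisted conjugacy classes of Levi subgroups. We also prove a formula for their dimensions.
\end{abstract}

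\setcounter{section}{-1}
\section{Introduction}

At a root of unity of order $\ell$, a quantized algebra of functions on a semisimple group $G$ is a finite module over a central copy of $\OO(G)$. Each irreducible representation therefore lies over a point $g\in G$. Since the work of De Concini, Kac, and Procesi \cite{DKP1,DKP2} one expects these representations to be governed by the symplectic leaf $\SSS_g$ through $g$; see also \cite{BG}. For the standard Poisson structure this was established by De Concini--Lyubashenko \cite{DL} and De Concini--Procesi \cite{DP}: all irreducible representations over $g$ have dimension $\ell^{\dim\SSS_g/2}$. Twists by the maximal torus were studied in \cite{CV}.

These are the cases in the Belavin--Drinfeld list \cite{BD} where the dual group is solvable, and the proofs proceed by reduction to quantum tori. The whole list was quantized in \cite{ESS}. Yakimov \cite{Y} classified the symplectic leaves for the whole list, and pointed to the classification of primitive ideals as the corresponding quantum problem. At roots of unity the closest result we know is due to Negron \cite{N}. He found the irreducible representations over the identity element, for simply laced $G$.

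In this article we solve the problem at roots of unity for all triples and all points of $G$. The Cartan part of the $r$-matrix is taken to be rational, so that the twist can be specialized, and $\ell$ has to avoid an explicit finite set of primes.

Here is an outline of the answer. A leaf $\SSS_g$ determines a Levi subgroup $M$ of $G\times G$, an automorphism $\psi$ of its Lie algebra, and the $\psi$-twisted conjugacy class $\mathbb O$ of an element $m\in M$. The dual of the fiber of the \emph{standard} quantized function algebra of $M$ at $m$ is a finite dimensional coalgebra. The small quantum group of $M$ acts on it by twisted conjugation. We call its minimal stable left coideals the \emph{quantum $\psi$-conjugacy classes over $m$}.

\medskip\noindent{\bf Main Theorem.} {\em The irreducible representations $V$ over $g$ are in bijection with the quantum $\psi$-conjugacy classes $C$ over $m$, and}
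\[
\frac{(\dim V)^2}{\ell^{\dim \SSS_g}}=\frac{\dim C}{\ell^{\dim\mathbb O}} .
\]

In Sect.~4 the classes $C$ are decomposed further. The center of $M$ contributes a finite abelian group. Each $\psi$-orbit of simple factors contributes one simple group with a diagram automorphism. If this automorphism is trivial, the contribution is an irreducible representation of the De Concini--Kac quantized enveloping algebra of that group. This is always the case for $SL(n)$ with an orientation preserving triple, for instance the Cremmer--Gervais one. For a nontrivial diagram automorphism we do not reduce the twisted classes any further. If $M$ is a torus, then $\dim V=\ell^{\dim\SSS_g/2}$. For every triple, the largest dimension of an irreducible representation is $\ell^d$, where $2d$ is the largest dimension of a leaf.

Sect.~1 collects the classical and quantum preliminaries. Sect.~2 proves a quantum form of the description of leaves by double cosets. It turns the two-sided ideals of the twisted algebra into subspaces whose definition no longer involves the twist. Sect.~3 classifies the minimal such subspaces. The quantum argument takes a single step: a grading replaces the iterative procedure of \cite{Y}.

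Several ideas are borrowed. The classical model for Sect.~3 is the theory of double cosets and stable pieces in \cite{Y,LY,L3,PWZ}. Sect.~2 rests on the factorization of the quantum double \cite{RS,Sc}. Minimal stable coideals appear as conjugacy classes of semisimple Hopf algebras in \cite{CW}, and their relation to the Drinfeld map is familiar from the theory of bicovariant differential calculi \cite{BS}.

We work over $\C$ and use Sweedler's notation without the summation sign. A left coideal of a coalgebra $H$ is a subspace $C$ with $\De C\subset H\ot C$. Minimal always means minimal among nonzero subspaces. We write $\ad(y)c=y_{(1)}cS(y_{(2)})$.

\section{Belavin--Drinfeld groups and their quantizations}

\subsection{Symplectic leaves}

Let $G$ be a simply connected semisimple group with Lie algebra $\g$, Cartan subalgebra $\h$, simple roots $\Ga$, and Weyl group $W$. Fix an invariant form for which $(\al,\al)$ is a positive even integer for every root, and identify $\h$ with $\h^*$. For $I\subset\Ga$ let $P_I=L_IN_I$ and $P^-_I=L_IN_I^-$ be the standard parabolic subgroup and its opposite. Let $L_I'$ be the derived group of $L_I$ and $\Phi_I^+$ its set of positive roots. Let $W^I$ be the set of minimal length representatives for $W/W_I$. Representatives $\dot w$ in $G$ are fixed in Sect.~1.3.

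Let $(\Ga_1,\Ga_2,\tau)$ be a Belavin--Drinfeld triple. Thus $\tau:\Ga_1\to\Ga_2$ is an isometry between subsets of $\Ga$ which has no periodic point. The associated $r$-matrices are
\[
r=r_0+\sum_{\al>0}x_{-\al}\ot x_\al+\sum_{\al>0}\sum_{k\geq1}x_{-\al}\wedge\tau^k(x_\al).
\]
Here $(x_\al,x_{-\al})=1$, and $\tau$ sends the Chevalley generator $e_\al$ to $e_{\tau\al}$ for $\al\in\Ga_1$ and to $0$ for $\al\in\Ga\setminus\Ga_1$. Write $r_0=(1\ot f)\Omega_0$, where $\Omega_0\in\h\ot\h$ is dual to the form. The conditions on $r_0$ are $f+f^t=1$ and $f\tau\al+f^t\al=0$ for $\al\in\Ga_1$.

We assume that $r_0$ is rational. Then $f$ is invertible, by positivity of the form, and
\[
r_0=\big(1\ot(1-\theta)^{-1}\big)\Omega_0,
\]
where $\theta=1-f^{-1}$ is a rational orthogonal operator extending $\tau$. It extends to the Cayley transform $\theta:\lf_{\Ga_1}\to\lf_{\Ga_2}$. The dual group $G^r\subset D:=G\times G$ is the connected subgroup with Lie algebra
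\[
\g^r=\{(y+n,\theta y+n')\mid y\in\lf_{\Ga_1},\ n\in\n_{\Ga_1},\ n'\in\n^-_{\Ga_2}\}.
\]
By a theorem of Semenov-Tian-Shansky, the leaves of $G$ are the components of the intersections of the diagonal with the $G^r$ double cosets, and $\dim\SSS_g=\dim G^r(g,g)G^r-\dim G$. See \cite[Sects.~1--3]{Y}.

We change coordinates on $D$ so that all parabolic subgroups become standard. Put $\Ga_2^*=-w_0\Ga_2$ and let $w_*$ be the longest element of $W^{\Ga_2^*}$, so that $w_*\Ga_2^*=\Ga_2$. In the root system of $D$ set
\[
I=\Ga_1\sqcup\Ga_2^*,\qquad \vp(\mu,\nu)=(\theta^{-1}w_*\nu,\ w_*^{-1}\theta\mu).
\]
Write $P=LN$ for the subgroup $P_I\subset D$, and $\Phi^+$ for the positive roots of $D$. The isometry $\vp$ preserves $I$, and so it defines automorphisms of $\lf$ and $L'$. Let $E\subset P\times P$ be the connected group with Lie algebra $\{(y+n,\vp y+n')\mid y\in\lf,\ n,n'\in\n\}$. It acts on $D$ by $x\mapsto pxp'^{-1}$. The map $(d_1,d_2)\mapsto(d_1^{-1},\dot w_*^{-1}d_2\dot w_*)$ takes the $G^r$ double cosets to the $E$-orbits. Put
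\[
x(g)=(g^{-1},\dot w_*^{-1}g\dot w_*).
\]
By a \emph{move} we mean one of the maps $x\mapsto nxn'$ with $n,n'\in N$, or $x\mapsto lx\vp(l)^{-1}$ with $l\in L'$.

For $v\in W^I=W^{\Ga_1}\times W^{\Ga_2^*}$ put $\psi=v\vp$. Let $\Si$ be the largest subset of $I$ with $\psi\Si=\Si$, and let
\[
M=L_\Si,\qquad \Si'=\vp\Si,\qquad \kappa=|\Phi^+\setminus\Phi^+_\Si|+|\Phi_I^+\setminus\Phi^+_\Si|+l(v).
\]
Then $\psi$ defines an automorphism of $\m=\operatorname{Lie}M$. The twisted conjugacy class $\mathbb O$ of $m\in M$ is its orbit under the connected subgroup of $M\times M$ whose Lie algebra is the graph of $\psi$. It has dimension $\dim(1-\Ad_m\psi)\m$.

\begin{proposition}\label{classical}
1. Every element of $D$ can be brought by moves to the form $m\dot v$ with $v\in W^I$ and $m\in M$.

2. For each $v\in W^I$ there is a real linear function $\la$ on the root lattice which vanishes on $\Si$, is positive on the other simple roots, and satisfies $\la(\psi\al)>\la(\al)$ for $\al\in I\setminus\Si$.

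3. If $x(g)$ lies in the $E$-orbit of $m\dot v$, then $\dim\SSS_g=\kappa+\dim\mathbb O-\dim G$.
\end{proposition}

Parts 1 and 3 belong to the classification of double cosets begun in \cite{Y}, in the form given in \cite{LY}. We include the short proofs.

\begin{proof}
1. Consider more generally a reductive group with an isomorphism $\vp:L_I'\to L'_{I'}$ which maps $I$ to $I'$, and the moves given by $N_I$ on the left, $N_{I'}$ on the right, and $L_I'$. We use induction on the number of simple roots. If $I$ contains all of them, take $v=1$. Otherwise the Bruhat decomposition brings $x$ to $l\dot y$, with $l\in L_I$ and $y$ minimal in $W_IyW_{I'}$. Put $I_1'=I\cap yI'$ and $I_1=(y\vp)^{-1}I_1'$. Then
\[
\dot y^{-1}(N_{I_1'}\cap L_I)\dot y\subset N_{I'},\qquad \dot y\,\vp(N_{I_1}\cap L_I)\dot y^{-1}\subset N_I .
\]
So each move of $l$ for the data $(L_I,I_1,I_1',\Ad_{\dot y}\vp)$ is realized by moves of $l\dot y$. By induction we may take $l=m\dot v_1$. Then $v=v_1y$ lies in $W^{I'}$, and $m$ lies in the Levi subgroup of a $v\vp$-stable subset of $I$.

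2. For $\al\in I\setminus\Si$, the root $\psi\al$ is positive and is not in $\Z\Si$. Write $\al\to\beta$ if $\beta\notin\Si$ is simple and $\psi\al\in\beta+\Z\Si$. These arrows form no cycle. Indeed, the union $\Si_1\subset I$ of a cycle with $\Si$ would satisfy $\psi\Phi^+_{\Si_1}=\Phi^+_{\Si_1}$, hence $\psi\Si_1=\Si_1$. On the simple roots outside $\Si$ choose values of $\la$ in $[1,2)$ which increase strictly along the arrows. If no arrow starts at $\al\in I\setminus\Si$, then $\la(\psi\al)\geq2$.

3. Grade $\operatorname{Lie}D$ by $\la$; the operator $\Ad_m$ preserves this grading. Put $x=m\dot v$ and $\Psi=\Ad_x\vp$. The tangent space to the orbit is $\mathcal T=\n+\Ad_x\n+(1-\Psi)\lf$. The map $\Psi$ strictly raises positive degrees. Descending induction on the degree gives $\n_\Si\subset\mathcal T$, and then $\Ad_x\n_{\Si'}\subset\mathcal T$. The sum of these two spaces has dimension $|\Phi^+\setminus\Phi^+_\Si|+l(v)$ and has no part of degree $0$. The space $(1-\Psi)\m$ adds $\dim\mathbb O$. Finally let $0\neq y\in\lf\cap\n_\Si^-$. The lowest component of $y-\Psi y$ comes from $\Psi y$ alone. It has negative degree and lies in $\Ad_x\n^-_{\Si'}$, so $y-\Psi y\notin\p_\Si+\Ad_x\n_{\Si'}$. Hence $\dim\mathcal T=\kappa+\dim\mathbb O$.
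\end{proof}

\subsection{Quantum groups at roots of unity}

Throughout, $\zeta$ is a primitive $\ell$-th root of unity, where $\ell>1$ satisfies the following conditions. Matrices are taken in the basis of simple roots.
\begin{enumerate}
\item[(a)] $\ell$ is prime to all principal minors of the matrix $((\al,\beta))_{\al,\beta\in\Ga}$. In particular $\ell$ is odd.
\item[(b)] $\ell$ is prime to the denominators of $\theta$ and $(1-\theta)^{-1}$.
\item[(c)] For each $v\in W^I$, the rank of $1-v\vp$ does not drop modulo any prime divisor of $\ell$.
\end{enumerate}
This excludes finitely many primes. Condition (c) is needed only in Sect.~4. For $a$ rational with denominator prime to $\ell$, we understand $\zeta^a$ as an $\ell$-th root of unity.

The rest of this Subsection and the next one apply to any simply connected semisimple group, in particular to $D$. We use Lusztig's algebra with divided powers \cite{L1,L2} at $\zeta$, with
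\[
\De E_i=E_i\ot1+K_i\ot E_i,\qquad \De F_i=F_i\ot K_i^{-1}+1\ot F_i .
\]
The small quantum group $u=u^-u^0u^+$ is generated by the $E_i,F_i,K_i$, where $K_i^\ell=1$. It has dimension $\ell^{\dim G}$. Its Borel subalgebras are $u^{\geq0}$ and $u^{\leq0}$.

Let $\OO_\zeta(G)$ be the standard quantized function algebra. Let $X$ be one of $G$, $P_I$, $P_I^-$, $L_I$. Denote by $\OO_\zeta(X)$ the corresponding quotient of $\OO_\zeta(G)$, and by $u(X)$ the corresponding Hopf subalgebra of $u$. We use the following result \cite{DL,AG}: the quantum Frobenius map embeds $\OO(X)$ as a central Hopf subalgebra of $\OO_\zeta(X)$, the latter is a finitely generated projective module over it, and its fiber at the identity is $u(X)^*$.

For $x\in X$ let $H(X)_x\subset\OO_\zeta(G)^*$ be the dual of the fiber of $\OO_\zeta(X)$ at $x$. Then
\[
H(X)=\bigoplus_{x\in X}H(X)_x
\]
is a Hopf algebra. The summands are subcoalgebras, $H(X)_xH(X)_y\subset H(X)_{xy}$, and $H(X)_e=u(X)$. When $X$ is the whole group we write $H_x$. An element $t$ of the maximal torus, acting on weight spaces, is a grouplike element of $H_{t^\ell}$. The elements $\exp(aE_i^{(\ell)})$ and $\exp(aF_i^{(\ell)})$ lie over $\exp(ae_i)$ and $\exp(af_i)$. Taking products, we find an invertible element $\wt x\in H(X)_x$ for every $x\in X$, and therefore
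\begin{equation}\label{free}
H(X)_x=u(X)\,\wt x=\wt x\,u(X).
\end{equation}

The universal $R$-matrix specializes to an element $R\in u^{\leq0}\ot u^{\geq0}$. It satisfies
\[
(\De\ot1)R=R_{13}R_{23},\qquad(1\ot\De)R=R_{13}R_{12},\qquad R\,\De(c)=\De^\op(c)R\quad\text{for all } c\in H(G).
\]
Under condition (a) the pair $(u,R)$ is factorizable \cite{Ly}.

\subsection{Nilradicals and braid group elements}

Let $\pi_I:H(P_I)\to H(L_I)$ be the Hopf algebra projection. The elements $y$ with $(1\ot\pi_I)\De y=y\ot1$ are called coinvariant. They form a subalgebra which is a left coideal and is stable under $\ad H(L_I)$. Let $\NN_I$ be its part lying in $u(P_I)$. Multiplication $\NN_I\ot u(L_I)\to u(P_I)$ is bijective \cite{Ra}.

The spaces $\ad(u(L_I))E_j$, $j\notin I$, generate a subalgebra of $\NN_I$ whose product with $u(L_I)$ is $u(P_I)$. Hence they generate $\NN_I$. In the same way the coinvariant subalgebra $\NN_I^-\subset u(P_I^-)$ is generated by the spaces $\ad(u(L_I))(F_jK_j)$, $j\notin I$.

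Let $T_i\in\OO_\zeta(G)^*$ be Lusztig's operator $T''_{i,1}$. Let $T_w$ be the product along a reduced word, and write $T_w(y)=T_wyT_w^{-1}$. We recall from \cite[5.3.4 and Part VI]{L2} the following properties:
\begin{itemize}
\item $\De T_i=(T_i\ot T_i)\Theta_i$, where $\Theta_i$ is a polynomial in $F_i\ot E_i$ with constant term $1$.
\item $T_i(E_i)=-F_iK_i$.
\item If $w\al_j>0$, then $T_w(E_j)\in u^+$ and $T_w(F_j)\in u^-$. If $w\al_j=\al_k$, these elements are $E_k$ and $F_k$.
\end{itemize}
The first property shows that $T_w\in H_{\dot w}$, where $\dot w\in G$ is the Frobenius image of $T_w$.

For a reduced word $w=s_{i_n}\cdots s_{i_1}$ let $\BB_w\subset u^+$ be the subalgebra generated by the root vectors $X_k=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}(E_{i_k})$. Their weights are the positive roots which $w$ makes negative. By the PBW theorem \cite{L1,DKP2}, $\BB_w$ depends only on $w$ and has dimension $\ell^{l(w)}$, and
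\begin{equation}\label{pbw}
\BB_{yw}=T_w^{-1}(\BB_y)\,\BB_w\qquad\text{if } l(yw)=l(y)+l(w).
\end{equation}
These are the coideal subalgebras studied in \cite{HS}.

\begin{lemma}\label{braid}
1. $\De T_w=(T_w\ot T_w)\Theta_w$ with $\Theta_w^{\pm1}\in u\ot\BB_w$. Also $T_w(\BB_w)\subset u^{\leq0}$.

2. If $w\in W^I$, then $\BB_w\subset\NN_I$.

3. If $w$ is the longest element of $W^I$, then $\BB_w=\NN_I$ and $T_w(\NN_I)=\NN^-_{wI}$.
\end{lemma}

\begin{proof}
The first formula follows by induction on $l(w)$. The inclusion in part 1 follows from $T_w(X_k)=-T_{i_n}\cdots T_{i_{k+1}}(F_{i_k}K_{i_k})$. For $y=s_{i_{k-1}}\cdots s_{i_1}$ we get
\[
\De X_k=\Theta_y^{-1}\big(X_k\ot1+T_y^{-1}(K_{i_k})\ot X_k\big)\Theta_y ,
\]
so $\BB_w$ is a left coideal. If $w\in W^I$, then $\pi_I(X_k)=0$ for weight reasons. This gives part 2.

The first equality in part 3 follows by comparing dimensions. The algebra $T_w(\NN_I)$ is stable under $\ad u(L_{wI})$. For $j\notin wI$ there is a reduced word with $i_n=j$, and then $T_w(X_n)=-F_jK_j$. Hence $T_w(\NN_I)\supset\NN^-_{wI}$, and the dimensions agree.
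\end{proof}

\subsection{The twist}

Define Hopf algebra endomorphisms $\theta_+$ of $u^{\geq0}$ and $\theta_-$ of $u^{\leq0}$ by
\[
\theta_\pm K_\mu=K_{\theta^{\pm1}\mu},\qquad\theta_+E_\al=E_{\tau\al},\qquad\theta_-F_{\tau\al}=F_\al\qquad(\al\in\Ga_1),
\]
sending the remaining $E_i$ and $F_i$ to zero. Then $(1\ot\theta_+)R=(\theta_-\ot1)R$. For a rational operator $f$ with denominators prime to $\ell$, let $\zeta^f\in u^0\ot u^0$ act on vectors of weights $(\mu,\nu)$ by $\zeta^{(f\mu,\nu)}$. The Cartan part of $R$ is $\zeta^{\mathrm{id}}$. Choose $n$ such that $\theta_+^n$ kills all $E_i$, and put
\[
J=(1\ot\theta_+)(R)\,(1\ot\theta_+^2)(R)\cdots(1\ot\theta_+^n)(R)\ \zeta^{\theta^{n+1}(1-\theta)^{-1}} .
\]
The Cartan part of $J$ is $\zeta^{\theta(1-\theta)^{-1}}$, and
\begin{equation}\label{abrr}
J=(1\ot\theta_+)(RJ)=(\theta_-\ot1)(RJ).
\end{equation}
By \cite[Theorem 6.1 and Corollaries 6.1, 6.2]{ESS}, $J$ is the specialization of a twist which quantizes $r$. In particular
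\begin{equation}\label{cocycle}
J_{12,3}J_{12}=J_{1,23}J_{23},\qquad\text{where } J_{12,3}=(\De\ot1)J,\quad J_{1,23}=(1\ot\De)J.
\end{equation}

To compare the formulas, note that \cite{ESS} uses the opposite coproduct and another orthogonal extension of $\tau$ to $\h$. After the Cartan factors are moved to the right, the remaining product does not depend on the extension. The Cartan parts differ by a symmetric bicharacter supported on the subtorus where $\al=\tau\al$ for all $\al\in\Ga_1$. That subtorus centralizes $J$, so the two twists are gauge equivalent.

The \emph{Belavin--Drinfeld quantum group} $A$ is the space $\OO_\zeta(G)$ with the product dual to $\De_J=J^{-1}\De(\cdot)J$. Since $J\in u\ot u$, left and right multiplication by $\OO(G)$ are unchanged. Thus every irreducible representation of $A$ factors through the fiber $A_g$ at a unique point $g\in G$; we say that it lies \emph{over $g$}. The coalgebra dual to $A_g$ is $(H_g,\De_J)$. So the irreducible representations $V$ over $g$ correspond to the minimal subcoalgebras of $(H_g,\De_J)$, and the subcoalgebra attached to $V$ has dimension $(\dim V)^2$.

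\section{The passage from ideals to double cosets}

We return to the data $I,\vp$ for the group $D$, and write $\NN=\NN_I$. By conditions (a) and (b), $\vp$ defines a Hopf algebra automorphism of $u(L)$, which extends to $\bigoplus_{l\in L'}H(L)_l$. Put
\[
\ad_\vp(y)c=y_{(1)}\,c\,S(\vp y_{(2)}).
\]
This is a left action. The following identities are immediate:
\begin{align}
\ad_\vp(y)(ncn')&=\ad(y_{(1)})n\cdot\ad_\vp(y_{(2)})c\cdot\ad(\vp y_{(3)})n',\label{i1}\\
n\cdot\ad_\vp(y)c\cdot n'&=\ad_\vp(y_{(2)})\big(\ad(S^{-1}y_{(1)})n\cdot c\cdot\ad(\vp Sy_{(3)})n'\big),\label{i2}\\
\De(\ad_\vp(y)c)&=y_{(1)}c_{(1)}S(\vp y_{(3)})\ot\ad_\vp(y_{(2)})c_{(2)}.\label{i3}
\end{align}

\begin{definition}
Let $x\in D$. A subspace of $H(D)_x$ is \emph{admissible} if it is a left coideal and is stable under $\ad_\vp u(L)$ and under left and right multiplication by $\NN$.
\end{definition}

The minimal admissible subspaces play the role of double cosets.

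\begin{theorem}\label{passage}
There is an order preserving bijection between the subcoalgebras of $(H_g,\De_J)$ and the admissible subspaces of $H(D)_{x(g)}$. It multiplies dimensions by $\ell^{\dim G}$.
\end{theorem}

The proof occupies the three Subsections below.

\subsection{Factorization of the double}

In this Subsection only, $\De$, $S$, $R$ denote the twisted coproduct $\De_J$, its antipode, and the twisted $R$-matrix $J_{21}^{-1}RJ$. Subscripts label tensor factors. For example, $c_{120}$ is $c_{(1)}\ot c_{(2)}\ot c_{(3)}$ placed in the factors $1,2,0$, in this order. Put
\[
\LL_0=R_{20}^{-1}R_{01}.
\]
For $a\in u^*$ let $\LL(a)\in u\ot u$ be the result of applying $a$ to the factor $0$. Applying $\De$ to the factor $0$ of $\LL_0$ gives $\LL_0\LL_{0'}$. So $\LL:u^*\to u\ot u$ is a homomorphism of algebras. Let $\QQ$ be its image.

Factorizability is preserved by twisting. It is equivalent to the bijectivity of the map $u\ot u^*\to u\ot u$, $c\ot a\mapsto\De(c)\LL(a)$; see \cite{RS,Sc}. By \eqref{free} the same formula gives a bijection
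\begin{equation}\label{fact}
H_g\ot u^*\longrightarrow H_g\ot H_g .
\end{equation}

\begin{lemma}\label{double}
The map $C\mapsto\wt C=\De(C)\QQ$ is a bijection from the subcoalgebras of $H_g$ onto the subspaces $\wt C\subset H_g\ot H_g$ such that
\begin{equation}\label{conds}
\QQ\wt C\QQ=\wt C,\qquad(\De\ot1)\wt C\subset H_g\ot\wt C,\qquad(1\ot\De)\wt C\subset\wt C\ot H_g .
\end{equation}
\end{lemma}

\begin{proof}
We have $\LL_0c_{012}=c_{120}\LL_0$ for $c\in H_g$. Let $\De\ot\De$ send the factors $1,2$ to the factors $3,1,2,4$. Then
\begin{equation}\label{DL}
(\De\ot\De)\LL_0=R_{40}^{-1}\LL_0R_{03}.
\end{equation}

Let $C$ be a subcoalgebra. The two inclusions in \eqref{conds} follow from \eqref{DL}. Left $\QQ$-stability follows from
\[
\LL_0\,(1\ot\De c)=\big(c_{(3)}\ot\De c_{(2)}\big)\,\LL_0\,\big(S^{-1}c_{(1)}\ot1\ot1\big).
\]

Conversely, let $\wt C$ satisfy \eqref{conds}. For $z\in\wt C$ consider $\LL_4^{-1}(\De\ot\De)(z)\LL_4$. Its component in the factors $1,2$ lies in $\wt C$. The relation $R_{40}\LL_4\LL_0=\LL_0\LL_4R_{40}$ and \eqref{DL} give
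\[
\LL_4^{-1}\big((\De\ot\De)\LL_0\big)\LL_4=\LL_0\,R_{40}^{-1}R_{03}.
\]
We also have $\LL_4^{-1}c_{3124}\LL_4=c_{3412}$. So our operator sends $\De(c)\LL(a)$ to
\[
\big(\De(c_{(2)})\LL(a_{(1)})\big)_{12}\ \big(\De(c_{(1)})\LL(a_{(2)})\big)_{34}.
\]
In the factors $3,4$ apply the inverse of \eqref{fact} and then the counit of $H_g$. This shows that the preimage of $\wt C$ under \eqref{fact} is a right $u^*$-subcomodule of $H_g\ot u^*$. It is also a right $u^*$-submodule. By the fundamental theorem on Hopf modules \cite[1.9.4]{Mo}, it equals $C\ot u^*$, where $C=\{c\mid\De c\in\wt C\}$. The two inclusions in \eqref{conds}, applied to $\De c$, show that $C$ is a subcoalgebra.
\end{proof}

\subsection{Removing the twist}

From now on $\De$, $S$, $R$ are again untwisted. Put $\QQ'=J\QQ J^{-1}$ and $C'=J\wt CJ^{-1}$. By \eqref{cocycle},
\[
J_{12}\LL_0J_{12}^{-1}=Y_-^{-1}Y_+,\qquad\text{where } Y_+=R_{01}J_{0,12},\quad Y_-=R_{20}J_{12,0}.
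\]
Consider the homomorphisms
\[
\iota_+=(1\ot\theta_+)\De^\op:u^{\geq0}\to u\ot u,\qquad\iota_-=(\theta_-\ot1)\De^\op:u^{\leq0}\to u\ot u .
\]

\begin{lemma}\label{untwist}
$\QQ'=\iota_-(u^{\leq0})\,\iota_+(u^{\geq0})$, and $Y_\pm$ are invertible elements of $u\ot\QQ'$.
\end{lemma}

\begin{proof}
In this proof $\theta_\pm$ act on the factor $0$. From \eqref{abrr} we get
\[
Y_+=R_{01}\theta_-(R_{02})\cdot\theta_-(Y_+),\qquad Y_-=R_{20}\theta_+(R_{10})\cdot\theta_+(Y_-).
\]
Here $R_{01}\theta_-(R_{02})$ is obtained by applying $\iota_+$ to the second factor of $R$, and $R_{20}\theta_+(R_{10})$ by applying $\iota_-$ to the first factor. After $n$ iterations the last terms are $\theta_\mp^n(Y_\pm)$, which depend only on the Cartan parts of $Y_\pm$. On weights $(\mu,\nu_1,\nu_2)$ these Cartan parts act by $\zeta$ raised to the powers
\[
\big((1-\theta)^{-1}\mu,\ \nu_1+\theta^{-1}\nu_2\big)\qquad\text{and}\qquad\big(\mu,\ (1-\theta)^{-1}(\theta\nu_1+\nu_2)\big).
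\]
Both therefore lie in $u^0\ot\iota_\pm(u^0)$, since $\iota_+(u^0)=\iota_-(u^0)$ is spanned by the elements $K_\mu\ot K_{\theta\mu}$. Thus $Y_\pm\in u\ot\operatorname{Im}\iota_\pm$, and the same holds for their inverses. It follows that $\QQ'\subset\iota_-(u^{\leq0})\iota_+(u^{\geq0})$. The right side has dimension at most $\ell^{\dim G}=\dim\QQ'$, so equality holds.
\end{proof}

The isometry $\theta$ defines an isomorphism $\theta:u(L_{\Ga_1})\to u(L_{\Ga_2})$ of Hopf algebras. Evaluating $\iota_\pm$ on generators, we see that $\QQ'$ is generated by
\begin{equation}\label{gens}
y_{(2)}\ot\theta y_{(1)}\ \ (y\in u(L_{\Ga_1})),\qquad E_iK_i^{-1}\ot1\ \ (i\notin\Ga_1),\qquad1\ot F_jK_j\ \ (j\notin\Ga_2).
\end{equation}

By \eqref{cocycle}, the two inclusions in \eqref{conds} say that for $z\in C'$ the elements
\[
J_{0,12}^{-1}\,z_{01,2}\,J_{0,12}=Y_+^{-1}z_{10,2}Y_+\qquad\text{and}\qquad J_{12,0}^{-1}\,z_{1,20}\,J_{12,0}=Y_-^{-1}z_{1,02}Y_-
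\]
have their components in the factors $1,2$ in $C'$. If $\QQ'C'\QQ'=C'$, Lemma \ref{untwist} allows us to drop $Y_\pm$. Hence \eqref{conds} is equivalent to the following condition:

\smallskip
$(*)$ $C'$ is stable under left and right multiplication by the elements \eqref{gens}. For the untwisted coproduct it is a right coideal in the first factor and a left coideal in the second.

\subsection{End of the proof of Theorem \ref{passage}}

Let $C''\subset H_{g^{-1}}\ot H_g$ be the image of $C'$ under $c\ot c'\mapsto S(c)\ot c'K_{2\rho}$. The coideal conditions in $(*)$ say that $C''$ is a left coideal.

Let $\vp_0$ be the automorphism of $u(L_{\Ga_1})\ot u(L_{\Ga_2})$ which exchanges the factors by $\theta^{\pm1}$. Recall that $S^2(y)=K_{2\rho}^{-1}yK_{2\rho}$. Left and right multiplication by $y_{(2)}\ot\theta y_{(1)}$ turn into $\ad_{\vp_0}(1\ot\theta y)$ and $\ad_{\vp_0}(Sy\ot1)$. Since $S(E_iK_i^{-1})=-E_i$, the other elements in \eqref{gens} give left and right multiplication by $E_i\ot1$ and $1\ot F_jK_j$, up to scalars.

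For a subspace stable under $\ad_{\vp_0}$, the elements which preserve it by left multiplication form a subalgebra. By \eqref{i1} for $\vp_0$, this subalgebra is stable under the adjoint action of $u(L_{\Ga_1})\ot u(L_{\Ga_2})$. The same holds on the right. So $(*)$ means that $C''$ is a left coideal which is stable under $\ad_{\vp_0}$ and under multiplication by $\NN_{\Ga_1}\ot\NN^-_{\Ga_2}$ on both sides.

Finally apply $T_{w_*}^{-1}(\cdot)$ to the second factor. This maps $H_{g^{-1}}\ot H_g$ onto $H(D)_{x(g)}$ and turns $\vp_0$ into $\vp$. By Lemma \ref{braid} it turns $\NN_{\Ga_1}\ot\NN^-_{\Ga_2}$ into $\NN$. It preserves the coproduct up to conjugation by $\Theta_{w_*}\in u\ot\NN_{\Ga_2^*}$, which does not affect the coideal condition for subspaces stable under $\NN$ on both sides. We obtain exactly the admissible subspaces. The statement about dimensions follows from \eqref{fact}. \qed

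\section{Classification of quantum double cosets}

\subsection{Moving the base point}

\begin{lemma}\label{move}
If $x,x'\in D$ are related by moves, there is a linear isomorphism $H(D)_x\to H(D)_{x'}$ which identifies the admissible subspaces.
\end{lemma}

\begin{proof}
The group $N$ is generated by the $L'$-conjugates of the elements $n=\exp(ae_j)$, $j\notin I$. So it suffices to treat such $n$, and elements $l\in L'$. Let $C\subset H(D)_x$ be admissible.

The element $\wt n=\exp(aE_j^{(\ell)})$ and its inverse are coinvariant. Hence the space $\NN_n$ of coinvariant elements of $H(P)_n$ equals $\wt n\NN=\NN\wt n$. It is a left coideal and is stable under $\ad u(L)$. By \eqref{i1}, the spaces $\wt nC=\NN_nC$ and $C\wt n=C\NN_n$ are admissible.

By \eqref{free} we have $\ad_\vp(\wt l)C=\ad_\vp(H(L)_l)C$. This space lies over $lx\vp(l)^{-1}$ and is stable under $\ad_\vp u(L)$. It is admissible by \eqref{i2} and \eqref{i3}. All three operators are invertible, with inverses of the same kind.
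\end{proof}

\subsection{Main result}

Fix $v\in W^I$ and $m\in M$, in the notation of Sect.~1.1. In this Subsection $u$ and $H_x$ refer to the group $D$. Since $v\Si'=\Si$, the map $T_v\vp$ restricts to a Hopf algebra automorphism of $u(M)$ which permutes the generators. We denote it by $\psi$ and put $\ad_\psi(y)c=y_{(1)}cS(\psi y_{(2)})$. Then
\begin{equation}\label{inter}
\ad_\vp(y)(cT_v)=(\ad_\psi(y)c)\,T_v\qquad\text{for } y\in u(M).
\end{equation}

\begin{definition}
A \emph{quantum $\psi$-conjugacy class over $m$} is a minimal left coideal of $H(M)_m$ among those stable under $\ad_\psi u(M)$.
\end{definition}

For an admissible subspace $Z\subset H_{m\dot v}$, and for an $\ad_\psi$-stable left coideal $C\subset H(M)_m$, define
\[
\Res Z=\{c\in H(M)_m\mid cT_v\in Z\},\qquad\Ind C=\ad_\vp(u(L))\big(\NN_\Si\,C\,T_v\,\NN_{\Si'}\big).
\]

\begin{theorem}\label{cosets}
The maps $\Res$ and $\Ind$ are mutually inverse bijections between the minimal admissible subspaces of $H_{m\dot v}$ and the quantum $\psi$-conjugacy classes over $m$. Moreover $\dim\Ind C=\ell^\kappa\dim C$.
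\end{theorem}

We deduce this from two Lemmas.

\begin{lemma}\label{res}
If $Z\neq0$ is admissible, then $\Res Z$ is a nonzero $\ad_\psi$-stable left coideal.
\end{lemma}

\begin{lemma}\label{ind}
If $C$ is an $\ad_\psi$-stable left coideal, then $\Ind C$ is admissible, $\Res\Ind C=C$, and $\dim\Ind C=\ell^\kappa\dim C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{cosets}]
Let $Z$ be admissible and let $C\subset\Res Z$ be an $\ad_\psi$-stable left coideal. We first show that
\begin{equation}\label{gen}
\Ind C\subset Z.
\end{equation}
Grade $\NN_\Si$ by the function $\la$ of Proposition \ref{classical}. We use the equality $\NN_\Si C=C\NN_\Si$, which holds degree by degree, and the equality \eqref{DD}. Both are established at the start of the proof of Lemma \ref{ind}. Since $\BB_v\subset\NN$, they reduce \eqref{gen} to the inclusion $\NN_\Si CT_v\subset Z$.

Put $\mathcal P=\NN_\Si C$ and $\mathcal P_Z=\{z\in\mathcal P\mid zT_v\in Z\}$. Both spaces are stable under $\ad_\psi u(M)$, and $C\subset\mathcal P_Z$. For a simple root $j\notin\Si$ define an operator $\partial_j$ on $\mathcal P$ by
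\[
\partial_jz=E_jz\quad(j\notin I),\qquad\partial_jz=E_jz-(\ad_\psi(K_j)z)\,T_v(E_{\vp j})\quad(j\in I\setminus\Si).
\]
In the second case $(\partial_jz)T_v=\ad_\vp(E_j)(zT_v)$. The element $T_v(E_{\vp j})$ belongs to $\NN_\Si$. Indeed, it lies in $u^+$ and commutes with $F_i$ for $i\in\Si$, because $E_{\vp j}$ commutes with $F_i$ for $i\in\Si'$. So it is killed by Lusztig's skew derivations with indices in $\Si$ \cite[3.1.6]{L2}, and hence it is coinvariant. (This holds for generic $q$ and then specializes.) Thus the $\partial_j$ preserve $\mathcal P$ and $\mathcal P_Z$.

Modulo terms of higher degree, $\partial_j$ is left multiplication by $E_j$, since $\la(\psi\al_j)>\la(\al_j)$. Therefore the space spanned by the lowest components of the elements of $\mathcal P_Z$ contains $C$, and it is stable under $\ad_\psi u(M)$ and under left multiplication by all $E_j$, $j\notin\Si$. As in Sect.~2.3, it is then stable under left multiplication by $\NN_\Si$, so it equals $\mathcal P$. Hence $\mathcal P_Z=\mathcal P$, which proves \eqref{gen}.

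Now let $Z$ be minimal. By Lemma \ref{res}, $\Res Z$ contains a class $C$. By \eqref{gen} and Lemma \ref{ind}, $Z=\Ind C$ and $\Res Z=C$. Conversely, let $C$ be a class and let $0\neq Z\subset\Ind C$ be admissible. The two Lemmas give $0\neq\Res Z\subset C$, so $\Res Z=C$. Then $Z=\Ind C$ by \eqref{gen}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{res}]
By Lemma \ref{braid}, $\Theta_v^{-1}\in u\ot\NN$. So for $cT_v\in Z$ we have
\[
\De(c)(T_v\ot T_v)=\De(cT_v)\Theta_v^{-1}\in H_{m\dot v}\ot Z.
\]
Thus $ZT_v^{-1}$ is a nonzero left coideal of $H_m$, and so it meets the coradical of $H_m$.

We claim that this coradical lies in $H(M)_m$. The Hopf algebras $u(P_\Si)$ and $u(P_\Si^-)$ are graded by the number of generators $E_j$, respectively $F_j$, with $j\notin\Si$. The spaces
\[
\sum_{a+b\leq k}u(P_\Si)_a\,H(M)_m\,u(P_\Si^-)_b
\]
form an exhaustive coalgebra filtration of $H_m$ which begins with $H(M)_m$. The claim follows by \cite[5.3.4]{Mo}. So $\Res Z$ is a nonzero left coideal. It is stable by \eqref{inter}.
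\end{proof}

\begin{proof}[Proof of Lemma \ref{ind}]
\emph{Step 1: the space $\mathcal D=\NN_\Si CT_v\NN_{\Si'}$.} For $c\in C$ and $n\in\NN_\Si$ we have $cn=\ad(c_{(1)})n\cdot c_{(2)}$. So $C\NN_\Si\subset\NN_\Si C$, with equality by dimension. The longest element of $W^{\Si'}$ has the form $yv$ with $l(yv)=l(y)+l(v)$. Since $v\Si'=\Si$, we have $y\in W^\Si$. Now \eqref{pbw} and Lemma \ref{braid} give $T_v\NN_{\Si'}=\BB_yT_v\BB_v$ and $\BB_y\subset\NN_\Si$. Therefore
\begin{equation}\label{DD}
\mathcal D=\NN_\Si\,C\,T_v\,\BB_v .
\end{equation}

Lemma \ref{braid} also gives $\BB_v\subset\NN\subset\NN_\Si\cap\NN_{\Si'}$. Hence $\mathcal D$ is a left coideal, stable under $\NN$ on both sides. By \eqref{i2} and \eqref{i3}, $\Ind C$ is admissible.

By \eqref{i1} and \eqref{inter}, $\mathcal D$ is stable under $\ad_\vp u(M)$. For $j\in I\setminus\Si$ it is also stable under
\[
\ad_\vp(E_j):z\mapsto E_jz-(\ad_\vp(K_j)z)E_{\vp j},
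\]
since $E_j\in\NN_\Si$ and $E_{\vp j}\in\NN_{\Si'}$.

\emph{Step 2: a parametrization.} Write $u^{\leq0}(X)=u^{\leq0}\cap u(X)$. Let $\pi:u^{\leq0}(L)\to u^{\leq0}(M)$ be the projection and put
\[
\YY=\{y\in u^{\leq0}(L)\mid(\pi\ot1)\De y=1\ot y\}.
\]
This space is graded by weights and contains $1$. Multiplication $\YY\ot u^{\leq0}(M)\to u^{\leq0}(L)$ is bijective \cite{Ra}. By Step 1 and the triangular decomposition, $\Ind C=\ad_\vp(\YY)\mathcal D$. Define
\[
\Xi:\YY\ot\NN_\Si\ot H(M)_m\ot\BB_v\to H_m,\qquad y\ot n\ot c\ot b\mapsto y_{(1)}\,nc\;T_v\big(b\,S(\vp y_{(2)})\big).
\]
Then $\Ind C=\Xi(\YY\ot\NN_\Si\ot C\ot\BB_v)\,T_v$. We have $\Xi(1\ot1\ot c\ot1)=c$ and $\dim\YY\ot\NN_\Si\ot\BB_v=\ell^\kappa$. So it remains to prove that $\Xi$ is injective.

\emph{Step 3: the leading term of $\Xi$.} By \eqref{free} and the triangular decomposition, multiplication gives isomorphisms
\[
H(P_\Si)_m\cong\NN_\Si\ot H(M)_m,\qquad H_m\cong H(P_\Si)_m\ot_{u^{\leq0}(M)}u^{\leq0}.
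\]
Give an element of $u^{\leq0}$ of weight $-\gamma$ the degree $\la(\gamma)$, and grade $H_m$ by the degree of the last factor.

Left multiplication by such an element $z$ raises degrees by at most $\la(\gamma)$. Indeed, $\wt m^{-1}z\wt m$ lies in $u(P_\Si^-)$ and has weights in $-\gamma+\Z\Si$. Commuting it past $u(P_\Si)$ can only lower its degree.

The spaces $T_v(\BB_v)$ and $T_v(u^{\leq0}(L))$ lie in $u^{\leq0}$. Let $b$ be a weight vector and let $y\in\YY$ have weight $-\gamma$. By the definition of $\YY$, the element $\De y-1\ot y$ is a sum of terms with weights $(-\gamma_1,-\gamma_2)$, where $\gamma_1\notin\Z\Si$. By Proposition \ref{classical}, such a term contributes to $\Xi$ only in degrees at most
\[
\deg T_v(b)+\la(\gamma_1)+\la(\psi\gamma_2)<\deg T_v(b)+\la(\psi\gamma).
\]
The term $1\ot y$ contributes
\[
\Xi_0(y\ot n\ot c\ot b)=nc\;T_v\big(b\,S(\vp y)\big),
\]
which is homogeneous of degree $\deg T_v(b)+\la(\psi\gamma)$. Hence it suffices to show that $\Xi_0$ is injective.

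\emph{Step 4: injectivity of $\Xi_0$.} The right $u^{\leq0}(M)$-module $H(P_\Si)_m$ is free. So, after applying $T_v^{-1}$, it is enough to show that the map
\[
u^{\leq0}(L_{\Si'})\ot\BB_v\ot\YY\to u,\qquad z\ot b\ot y\mapsto z\,b\,S(\vp y),
\]
is injective. Filter $u=u^+u^{\leq0}$ by the height of the first factor. For a weight vector $b\in u^+$ we have $zb\equiv b\,\sigma(z)$ modulo lower terms, where $\sigma$ is a linear automorphism of $u^{\leq0}(L_{\Si'})$ depending only on the weight of $b$. We are reduced to the injectivity of $z\ot y\mapsto zS(\vp y)$. This follows by applying $S\vp$ to the bijection in Step 2.
\end{proof}

\section{Irreducible representations}

\begin{theorem}\label{main}
Let $g\in G$, and bring $x(g)$ by moves to the form $m\dot v$. The irreducible representations $V$ of $A$ over $g$ are in bijection with the quantum $\psi$-conjugacy classes $C$ over $m$, and
\[
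(\dim V)^2=\ell^{\dim\SSS_g-\dim\mathbb O}\,\dim C .
\]
\end{theorem}

\begin{proof}
Theorem \ref{passage}, Lemma \ref{move}, and Theorem \ref{cosets} give the bijection and the formula $(\dim V)^2\ell^{\dim G}=\ell^\kappa\dim C$. Now apply part 3 of Proposition \ref{classical}.
\end{proof}

This is the Main Theorem. We next make the quantum classes more explicit.

\subsection{Untwisted classes}

In this Subsection $M$ is a simply connected simple group. Let $U_\zeta(\m)$ be the simply connected De Concini--Kac algebra, and let $Z_0$ be its central subalgebra generated by the $\ell$-th powers of the root vectors and of the $K_\mu$. For a character $\chi$ of $Z_0$, the fiber $U_\chi$ has dimension $\ell^{\dim M}$.

For generic $q$ consider the maps
\[
l'(a)=(a\ot1)R,\qquad l''(a)=(1\ot a)R,\qquad\delta(a)=l'(a_{(1)})\,l''(a_{(2)}).
\]
By \cite{DL}, they specialize to maps $\OO_\zeta(M)\to U_\zeta(\m)$ which send $\OO(M)$ into $Z_0$. Thus $\chi\circ\delta$ defines a point $m(\chi)\in M$. Up to conventions, $\chi\mapsto m(\chi)$ is the covering of the big cell used in \cite{DKP1}. Its image meets every conjugacy class.

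\begin{lemma}\label{DK}
For $\psi=1$, the quantum conjugacy classes $C$ over $m(\chi)$ are in bijection with the irreducible $U_\chi$-modules $V'$, and $\dim C=(\dim V')^2$.
\end{lemma}

\begin{proof}
Let $B$ be the fiber of $\OO_\zeta(M)$ at $m(\chi)$. Let $b\triangleleft y$ be the right action dual to $\ad$. The algebra $U_\zeta(\m)$ acts here through its quotient $u(M)$. By duality, the classes correspond to the maximal proper $\triangleleft$-stable left ideals of $B$.

The $R$-matrix identities give $\delta(b\triangleleft y)=S(y_{(1)})\delta(b)y_{(2)}$ and
\[
\delta(ab)=\delta(a_{(1)})\,\delta\big(b\triangleleft l''(a_{(2)})\big),\qquad\delta(a)\delta(b)=\delta\big(a_{(1)}\,(b\triangleleft S^{-1}l''(a_{(2)}))\big).
\]
So $\delta$ induces a map $B\to U_\chi$ whose image is a subalgebra stable under the right adjoint action. The highest matrix coefficients are sent to the elements $K_{2\mu}$ with $\mu$ dominant. Since $\ell$ is odd and $K_\mu^\ell$ is a nonzero scalar, the image contains every $K_\mu$. By stability it contains all $E_i$ and $F_i$. The map is therefore onto, and it is bijective by dimension.

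The displayed identities show that it matches stable left ideals with stable left ideals. In $U_\chi$ these are exactly the two-sided ideals.
\end{proof}

\subsection{Decomposition of the classes}

Return to the setting of Theorem \ref{main}. Choose one simple factor $M_a$, $a=1,\dots,s$, from each $\psi$-orbit of simple factors of $M'$. Let $k_a$ be the length of the orbit and let $\psi_a=\psi^{k_a}|_{M_a}$, which is a diagram automorphism. Twisted conjugation by $M'$ is a move. So we may assume that
\[
m=m_1\cdots m_sz,\qquad m_a\in M_a,\quad z\in Z(M)^\circ ,
\]
and that $m_a=m(\chi_a)$ whenever $\psi_a=1$. Let $\mathbb O_a$ be the $\psi_a$-twisted class of $m_a$. Let $c$ be the dimension of the space of $\psi$-fixed vectors in the center $\mathfrak z$ of $\m$.

\begin{theorem}\label{explicit}
The irreducible representations $V$ of $A$ over $g$ are classified by an element of $(\Z/\ell)^c$ and, for each $a$, a quantum $\psi_a$-conjugacy class $C_a$ of $M_a$ over $m_a$. Their dimensions are
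\[
\dim V=\ell^{\frac12(\dim\SSS_g-\sum_a\dim\mathbb O_a)}\prod_a(\dim C_a)^{1/2}.
\]
If $\psi_a=1$, the choice of $C_a$ is the choice of an irreducible $U_\zeta(\m_a)$-module $V_a$ with $Z_0$-character $\chi_a$, and $(\dim C_a)^{1/2}=\dim V_a$.
\end{theorem}

\begin{proof}
By condition (a), the root lattice of $D$ modulo $\ell$ is the direct sum of the span of $\Si$ and its orthogonal complement $\Lambda$. Multiply by the inverse of a central grouplike lift of $z$. Then $H(M)_m$ becomes the tensor product of $\C[\Lambda]$ and the coalgebras of the simple factors.

Stable left coideals are the submodules for an algebra of operators. This algebra is a tensor product, with one factor for $\Lambda$ and one for each $\psi$-orbit. By Theorem \ref{main} there are only finitely many simple submodules, so the socle is multiplicity free. Hence the simple submodules are exactly the tensor products of simple submodules of the factors.

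In $\C[\Lambda]$ the simple submodules are spanned by the cosets of $(1-\psi)\Lambda$. By condition (c) the cosets form a group $(\Z/\ell)^c$, and each has $\ell^{\dim\mathfrak z-c}$ elements.

Next consider an orbit of length $k>1$, and identify its factors by means of $\psi$. The coalgebra has the form $X\ot u_a$. Here $u_a=u(M_a)$ is the last factor, and $X$ is the product of the others, regarded as a $u_a$-bimodule through the two neighboring factors. The actions which involve the last factor are
\[
\al(y)(x\ot h)=y_{(1)}x\ot hSy_{(2)},\qquad\beta(y)(x\ot h)=xSy_{(2)}\ot y_{(1)}h ,
\]
and they commute. The action $\beta$ and the coproduct of the last factor make $X\ot u_a$ a Hopf module with coinvariants $X\ot1$. So every stable left coideal has the form $\beta(u_a)(C_0\ot1)$, and its dimension is $\ell^{\dim M_a}\dim C_0$.

Put $\gamma(y)=\beta(S^2y_{(2)})\al(y_{(1)})$. Then
\[
\gamma(y)(x\ot1)=y_{(1)}xS^3y_{(2)}\ot1,\qquad\al(y)=\beta(Sy_{(2)})\gamma(y_{(1)}).
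\]
Thus the $C_0$ that occur are precisely the left coideals of $X$ which are stable under $\gamma$ and the remaining actions. Right multiplication by the element $K_{2\rho}^{-1}$ of $u_a$ replaces $S^3$ by $S$. This is the same problem for an orbit of length $k-1$.

Repeating the argument, we obtain the classification, together with
\[
\dim C=\ell^{e}\prod_a\dim C_a,\qquad e=\dim\mathfrak z-c+\sum_a(k_a-1)\dim M_a .
\]
Also $\dim\mathbb O=e+\sum_a\dim\mathbb O_a$. Theorem \ref{main} and Lemma \ref{DK} finish the proof.
\end{proof}

\begin{corollary}
If $\Si=\emptyset$, there are exactly $\ell^c$ irreducible representations over $g$, all of dimension $\ell^{\dim\SSS_g/2}$. More generally, if all $\psi_a$ are trivial, then
\[
\frac{\dim V}{\ell^{\dim\SSS_g/2}}=\prod_a\frac{\dim V_a}{\ell^{\dim\mathbb O_a/2}} .
\]
\end{corollary}

The factors on the right are the numbers which De Concini, Kac, and Procesi \cite{DKP1} conjectured to be integers. Sevostyanov \cite{Se} proved this under further conditions on $\ell$.

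\begin{corollary}
For an arbitrary triple, let $2d$ be the largest dimension of a leaf of $G$. For $g$ in a dense open subset of $G$, the algebra $A_g$ is a direct sum of $\ell^{\dim G-2d}$ matrix algebras of size $\ell^d$. No irreducible representation of $A$ has dimension greater than $\ell^d$.
\end{corollary}

\begin{proof}
Choose $v$ such that $E\cdot M\dot v$ is dense in $D$. The tangent space computation in Proposition \ref{classical} gives $\kappa+\dim M=\dim D$. Let $t$ be a general element of the maximal torus of $D$. Then $1-\Ad_t\psi$ is invertible on the sum of the root spaces of $\m$. Hence the orbits of the points $t\dot v$ cover a dense open subset of $D$. They have codimension $c_0=\dim\ker(1-\psi)|_{\h\oplus\h}$. This open set contains $x(g)$ for general $g$, because the diagonal is transversal to the double cosets. So $c_0=\dim G-2d$.

Repeat Sect.~3.2 for $m=t$, with $\Si$ replaced by $\emptyset$. The function $\la$ was used in only two places, in both to compare a map with its leading term. We replace it there by a limit in $t$. Choose a grouplike lift $\wt t$ and factor it out of $H_t=\wt t\,u$ on the left.

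In Step 3, the term of $\De y$ whose first weight is $-\gamma_1$ acquires the coefficient $\gamma_1(\wt t)$. So $\Xi$ is polynomial in the numbers $\al_i(\wt t)$, and its value at zero is $\Xi_0$. In the proof of \eqref{gen}, the operator $\al_j(\wt t)\partial_j$ is polynomial in the same numbers, and its value at zero is left multiplication by $E_j$. Hence the injectivity of $\Xi$, and the fact that the $\partial_j$ generate $\mathcal P$ from $C$, both hold for general $t$. Only finitely many $C$ need to be considered, as they are spanned by sets of grouplike elements.

We obtain $\ell^{c_0}$ minimal admissible subspaces, each of dimension $\ell^{\dim D-c_0}$. So $A_g$ has $\ell^{c_0}$ irreducible modules of dimension $\ell^d$. It is semisimple since $\dim A_g=\ell^{c_0+2d}$. Being projective over $\OO(G)$, the algebra $A$ embeds in the product of these fibers. It therefore satisfies the polynomial identities of matrices of size $\ell^d$, which gives the bound.
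\end{proof}

\subsection{Examples}

\begin{example}
For the standard structure $I=\emptyset$, $\theta=-1$, and $w_*=w_0$. If $g\in B_+w_1B_+\cap B_-w_2B_-$, then $v=(w_1^{-1},w_0w_2w_0)$, and $\psi^2$ acts on the first copy of $\h$ as $w_1^{-1}w_2$. We get $\ell^{\dim\ker(w_1-w_2)}$ irreducible representations, of dimension
\[
\ell^{\frac12(l(w_1)+l(w_2)+\operatorname{rank}(w_1-w_2))}.
\]
This agrees with \cite{DP}.
\end{example}

\begin{example}
For an arbitrary triple take $g=e$. Then $v=1$, $\Si=I$, $m=e$, and $\psi^2=1$. The irreducible representations are given by an element of $(\Z/\ell)^{|\Ga\setminus\Ga_1|}$ and an irreducible module of the small quantum group of $L'_{\Ga_1}$, and they have the dimension of that module. For simply laced $G$ this agrees with \cite[Theorem II]{N}.
\end{example}

\begin{example}
Let $G=SL(n+1)$. A permutation which maps a connected set of simple roots to simple roots preserves its orientation. So if $\tau$ preserves the orientation of each component of $\Ga_1$, all $\psi_a$ are trivial, for every $g$.

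For the Cremmer--Gervais structure $\Ga_1=\{\al_1,\dots,\al_{n-1}\}$, and $\theta$ is the cyclic shift of the coordinates. Here $w_*=\theta$, so $\vp$ just exchanges the two copies of $\h$. The set $W^{\Ga_1}$ consists of the cycles $\sigma_j=(j{+}1\ \cdots\ n{+}1)$, $0\leq j\leq n$.

For $v=(\sigma_j,\sigma_k)$ put $a=\min(j,k)$. Then $\Si$ consists of two copies of $\{\al_1,\dots,\al_{a-1}\}$. The permutation $\sigma_j\sigma_k$ has $b$ cycles on $\{a+1,\dots,n+1\}$, where $b=1$ if $n-\max(j,k)$ is even and $b=2$ otherwise. So $c=b$ for $a\geq1$, and $c=b-1$ for $a=0$. A leaf of this type determines a conjugacy class $\mathbb O_1\subset SL(a)$, and
\[
\dim\SSS_g=(n+1)^2-a^2-j-k-b+\dim\mathbb O_1 .
\]
The irreducible representations over $g$ are given by an element of $(\Z/\ell)^c$ and an irreducible $U_\zeta(\mathfrak{sl}_a)$-module $V'$ with a fixed $Z_0$-character over $\mathbb O_1$. For $a\leq1$ we take $V'=\C$. Their dimensions are
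\[
\dim V=\ell^{\frac12((n+1)^2-a^2-j-k-b)}\dim V' .
\]

Our labels $(j,k)$ differ from those of \cite[Sect.~5.3]{Y}. The dimension stated in case (2) of the example there (arXiv version) appears to need a correction. For $g$ a multiple of the cyclic permutation matrix it gives $4n-2$. In this case $\g^r\cap\Ad_{(g,g)}\g^r$ is isomorphic to the stabilizer in $\g$ of two hyperplanes, so $\dim\SSS_g=2n$. This is the value of our formula at $j=k=n-1$.
\end{example}

\end{document}
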